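\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage{fullpage}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}

\title[Rogers--Ramanujan identities from their asymptotics]{Rogers--Ramanujan identities from their asymptotics, and some new $A_2$ partition theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Hilbert series of an arc algebra, or a Nahm sum, equals the Hilbert series of one of its differential quotients as soon as the two agree up to a bounded factor. Under this spanning hypothesis, dilogarithm identities imply Rogers--Ramanujan identities. It follows that the conjectured arc space interpretation of the Rogers--Ramanujan products of arbitrary rank is equivalent to an asymptotic upper bound. We also prove partition theorems of Gordon type for all nine $A_2$ Rogers--Ramanujan products modulo $7$ and $8$.
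\end{abstract}

\maketitle

\section{Introduction and statement of results}

To partition an integer $n$ is to write it as an unordered sum of positive integers, called parts. We set $(a;q)_n=(1-a)(1-aq)\cdots(1-aq^{n-1})$, and $(a_1,\dots,a_j;q)_n$ stands for the product of the $(a_i;q)_n$. In this notation the Rogers--Ramanujan identities read
\begin{equation}\label{eq:RR}
\sum_{n\geq0}\frac{q^{n^2}}{(q;q)_n}=\frac1{(q,q^4;q^5)_\infty},\qquad
\sum_{n\geq0}\frac{q^{n^2+n}}{(q;q)_n}=\frac1{(q^2,q^3;q^5)_\infty}.
\end{equation}
Their combinatorial content is the case $k=2$ of the following theorem \cite{Gordon}.

\begin{theorem}[Gordon]
Let $k\geq 2$ and $1\leq i\leq k$, and let $f_n$ denote the multiplicity of the part $n$. The partitions with $f_1<i$ and $f_n+f_{n+1}<k$ for all $n$ have generating function $(q^i,q^{2k+1-i},q^{2k+1};q^{2k+1})_\infty/(q;q)_\infty$.
\end{theorem}

Gordon's conditions come from algebra. The monomials that they forbid are the leading terms of the coefficients of $u(t)^k$, where $u(t)$ is a generic power series \cite{Levi}. This ties the identities to Virasoro minimal models \cite{FF} and to the space of arcs on the scheme $u^k=0$ \cite{BMS}.

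Andrews, Schilling and Warnaar \cite{ASW} found the first identities of type $A_2$. Their products, and those of higher rank, are the series $G_c(q)=(q;q)_\infty F_c(q)$, where $F_c$ counts cylindric partitions of profile $c$ (see Section~\ref{sec:method}). Positive sum sides were obtained for the moduli $7$ and $8$ in \cite{ASW,FFW,CW,CDU}, for infinitely many moduli by Warnaar \cite{W}, and for balanced profiles of any coprime rank and level by Huang, Lau and Ono \cite{HLO}. Less is known about the other two faces of the classical theory, namely the arc space and the difference conditions. This paper is about these two.

\medskip
Fix positive integers $w_1,\dots,w_\ell$. Let $P$ be the polynomial ring over $\C$ in variables $u_{i,j}$ of degree $w_i+j$, where $1\leq i\leq\ell$ and $j\geq0$. Put $u_i(t)=\sum_ju_{i,j}t^j$, and let $\partial$ be the derivation with $\partial u_{i,j}=(j+1)u_{i,j+1}$. We write $H_A(q)=\sum_n(\dim A_n)q^n$ for the Hilbert series of a graded space $A$. Two kinds of quotients of $P$ produce sum sides.
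\begin{itemize}
\item Let $R=\C[u_1,\dots,u_\ell]/I$ be finite-dimensional and graded by $\deg u_i=w_i$. Its \emph{arc algebra} $JR$ is the quotient of $P$ by the coefficients of $f(u_1(t),\dots,u_\ell(t))$, $f\in I$.
\item Let $M$ be a symmetric matrix of non-negative integers whose diagonal entries are even and positive. The \emph{Nahm algebra} $A_M$ is the quotient of $P$ by the relations $u_i(t)u_j(t')\equiv0 \bmod (t-t')^{M_{ij}}$. Its Hilbert series is the Nahm sum
\begin{equation}\label{eq:nahm}
H_{A_M}(q)=\sum_{n_1,\dots,n_\ell\geq0}\frac{q^{\frac12\sum_{i,j}M_{ij}n_in_j+\sum_i(w_i-M_{ii}/2)n_i}}{(q;q)_{n_1}\cdots(q;q)_{n_\ell}}.
\end{equation}
\end{itemize}
A \emph{differential quotient} is a quotient by a graded ideal that is closed under $\partial$. In an algebraic proof of a Rogers--Ramanujan identity, the product side is typically the Hilbert series of a differential quotient $B$ of such an algebra $A$. This shows that the product is at most the sum. The difficult half is to prove that $B=A$, which is a statement of linear independence. Our main result is that a crude estimate is always enough for it.

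\begin{theorem}\label{th:main}
Let $A$ be an arc algebra or a Nahm algebra, and let $B\neq0$ be a differential quotient of $A$. If $B\neq A$, then there is a constant $C$ such that
\[
H_B(q)\leq C\,(1-q)\,H_A(q)\qquad\text{for all }0<q<1.
\]
Moreover, if $\dim A_n=o(\sqrt n\,\dim B_n)$ as $n\to\infty$, then $B=A$.
\end{theorem}

Since Richmond and Szekeres \cite{RS}, Rogers--Ramanujan identities have been used to evaluate dilogarithms by letting $q\to1$. Theorem~\ref{th:main} lets us argue in the opposite direction. Let $L$ be the Rogers dilogarithm, normalised by $L(1)=\pi^2/6$. For positive definite $M$, put $\Lambda(M)=\sum_iL(1-Q_i)$, where $Q$ is the unique solution in $(0,1)^\ell$ of $1-Q_i=\prod_jQ_j^{M_{ij}}$.

\begin{corollary}\label{cor:nahm}
Let $M$ be positive definite and let $B$ be a differential quotient of $A_M$. If $H_B(e^{-\epsilon})\sim\beta e^{\Lambda(M)/\epsilon}$ as $\epsilon\to0^+$, for some $\beta>0$, then $H_B(q)$ is equal to the Nahm sum \eqref{eq:nahm}.
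\end{corollary}

The second consequence concerns arcs. Let $V=\bigoplus_{n\geq0}V_n$ be a vertex operator algebra with $V_0=\C$ whose algebra $R_V=V/C_2(V)$ is finite-dimensional. Li \cite{Li} showed that the associated graded algebra $\gr V$ is a differential quotient of $JR_V$. One calls $V$ \emph{classically free} when $\gr V=JR_V$ \cite{vEH}. This can fail, for instance for the Ising model \cite{AvEH}.

For coprime $r,d\geq2$, the minimal model $\mathcal W_r(r,r+d)$ is such a vertex algebra \cite{Arakawa}. Its Hilbert series is $G_{(d,0,\dots,0)}(q)$, where the profile has $r$ entries \cite{ASW,FW}. The higher rank analogue of \cite{FF,BMS} is the following conjecture; see Kang, Lawrie and Song \cite{KLS} for its history.

\begin{conjecture}\label{conj}
For $V=\mathcal W_r(r,r+d)$ we have $H_{JR_V}(q)=G_{(d,0,\dots,0)}(q)$.
\end{conjecture}

It has been tested to finite order in small cases \cite{KLS,KLS2}, and the syzygies of first jets are studied in \cite{Kang}. Classical freeness is usually proved by exhibiting a basis, as in \cite{Kanade}, and a necessary condition for it is given in \cite{SZ}. Theorem~\ref{th:main} provides a condition that is both necessary and sufficient.

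\begin{corollary}\label{cor:voa}
A vertex operator algebra $V$ as above is classically free if and only if $H_{JR_V}(q)/H_V(q)$ remains bounded as $q\to1^-$. In particular, for every rank $r$ and every coprime level $d$, Conjecture~\ref{conj} is equivalent to the estimate
\begin{equation}\label{eq:estimate}
H_{JR_V}(e^{-\epsilon})=O\left(\exp\left(\frac{(r-1)(d-1)}{r+d}\cdot\frac{\pi^2}{6\epsilon}\right)\right).
\end{equation}
\end{corollary}

Our aim was Conjecture~\ref{conj} in all ranks, and we fall short of it: the estimate \eqref{eq:estimate} is not proved here.

\medskip
We now turn to difference conditions. A partition theorem for $A_2$ modulo $6$ is due to Tsuchioka \cite{T}, and identities coming from crystals can be found in \cite{grounded}. We are not aware of a theorem in Gordon's form for the products modulo $7$ of \cite{ASW} or for those modulo $8$ of Corteel, Dousse and Uncu \cite{CDU}. The following statement covers all of them. In a two-coloured partition, $f_n$ and $g_n$ denote the multiplicities of the part $n$ in the first and in the second colour.

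\begin{theorem}\label{th:partitions}
Let $c_0\geq c_1\geq c_2\geq0$ have sum $d\in\{4,5\}$. Then $G_{(c_0,c_1,c_2)}(q)$ is the generating function for the two-coloured partitions such that, for all $n\geq1$,
\begin{equation}\label{eq:conditions}
\begin{gathered}
f_n+3g_{2n-1}+3g_{2n}<d,\qquad f_n+3g_{2n}+3g_{2n+1}<d,\\
f_n+f_{n+1}+2g_{2n}+3g_{2n+1}+g_{2n+2}<d,
\end{gathered}
\end{equation}
and such that $g_1\leq c_2$ and $f_1+3g_1+g_2\leq c_1+2c_2$.
\end{theorem}

For example, $G_{(3,1,1)}(q)=(-q;q)_\infty^2$, in which $q^4$ has coefficient $9$. If we overline the parts of the second colour, the nine partitions of $4$ are
\[
4,\quad\bar4,\quad3+1,\quad3+\bar1,\quad\bar3+1,\quad\bar3+\bar1,\quad2+2,\quad2+\bar2,\quad2+1+1.
\]

Section~\ref{sec:method} sets up the tools and illustrates the method on a classical example. Theorem~\ref{th:main} and its corollaries are proved in Section~\ref{sec:main}, and Theorem~\ref{th:partitions} in Section~\ref{sec:partitions}. The two proofs are independent of each other.

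\section{Background and methodology}\label{sec:method}

\subsection*{The products}
A cylindric partition \cite{GK} of profile $c=(c_0,\dots,c_{r-1})$ is a family of partitions $\lambda^{(i)}$, indexed by $i \bmod r$, with $\lambda^{(i)}_j\geq\lambda^{(i+1)}_{j+c_{i+1}}$ for all $i$ and $j$. Let $F_c(q)$ count them by total size, and let $m=r+d$, where $d=\sum c_i$. We need two cases of Borodin's product formula \cite{Borodin}:
\begin{align}
G_{(d,0,\dots,0)}(q)&=\prod_{i=1}^{r-1}\prod_{j=1}^{d-1}\frac1{(q^{i+j};q^m)_\infty},\label{eq:vacuum}\\
G_{(c_0,c_1,c_2)}(q)&=\frac{(q^m;q^m)_\infty^2}{(q;q)_\infty^2}\prod_{i=0}^2(q^{c_i+1},q^{m-c_i-1};q^m)_\infty.\notag
\end{align}
For $0<a<m$, the function $1/(q^a,q^{m-a};q^m)_\infty$ at $q=e^{-\epsilon}$ is asymptotic to a positive constant times $e^{\pi^2/(3m\epsilon)}$. The multiset of exponents $i+j$ in \eqref{eq:vacuum} is symmetric about $m/2$. Hence, for some $\beta>0$,
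\begin{equation}\label{eq:asymp}
G_{(d,0,\dots,0)}(e^{-\epsilon})\sim\beta\exp\left(\frac{(r-1)(d-1)}{r+d}\cdot\frac{\pi^2}{6\epsilon}\right).
\end{equation}

\subsection*{The algebras}
We give $u_{i,j}$ \emph{weight} $w_i$ and \emph{order} $j$, so that the degree is the sum of the two. From now on, homogeneous means homogeneous for both. For a bigraded space $A$ we let $H_A(z,q)$ be the Hilbert series in which $z$ marks the weight and $q$ the degree. For $v\in P$ put $v(t)=e^{t\partial}v$, which is a polynomial in the series $u_i(t)$ and their derivatives. For a set $E$, we denote by $[E]$ the ideal generated by the coefficients of all $e(t)$ with $e\in E$.

For $k\geq0$, let $h_k$ be the derivation of $P$ defined by $h_ku_i(t)=w_it^ku_i(t)$. The $h_k$ commute, they preserve the weight and lower the order by $k$, and $[h_k,\partial]=kh_{k-1}$.

\begin{definition}
The algebra $A=P/[E]$ is \emph{admissible} if $E$ is spanned by finitely many homogeneous elements of positive weight, $h_kE\subseteq E$ for all $k$, and every $u_{i,0}$ is nilpotent in $A$.
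\end{definition}

Non-zero arc algebras are admissible, with $E$ of order $0$. So are Nahm algebras, with $E$ spanned by the products $u_{i,a}u_{j,b}$ with $a+b<M_{ij}$. The commutation relation shows that the $h_k$ act on every admissible algebra.

Given a function $\lambda(t)$, let $v^\lambda(t)$ be obtained from $v(t)$ by substituting $\lambda(t)^{w_i}u_i(t)$ for $u_i(t)$. If $v$ has weight $K$, Taylor expansion of $\log\lambda$ at a point $t$ with $\lambda(t)\neq0$ gives
\begin{equation}\label{eq:subst}
v^\lambda(t)=\lambda(t)^K\Big(\exp\Big(\sum_{k\geq1}\phi_kh_k\Big)v\Big)(t),\qquad\phi_k=\frac{(\log\lambda)^{(k)}(t)}{k!},
\end{equation}
where the $\phi_k$ are treated as scalars. We call a non-zero homogeneous $v\in A$ \emph{primitive} if $h_kv=0$ for all $k\geq1$. In that case $v^\lambda(t)=\lambda(t)^Kv(t)$ in $A$.

Following Feigin and Stoyanovsky \cite{FS}, we encode a linear functional $F$ on $P$, of weight $K$ and order $J$, by its values
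\[
F\big(u_{i_1}(t_1)\cdots u_{i_n}(t_n)\big),\qquad w_{i_1}+\dots+w_{i_n}=K.
\]
These are polynomials of degree $J$ in $t_1,\dots,t_n$, subject only to symmetry under permutations of the pairs $(i_a,t_a)$. The functional factors through $A_M$ exactly when they are divisible by $\prod_{a<b}(t_a-t_b)^{M_{i_ai_b}}$, which proves \eqref{eq:nahm}.

\subsection*{An example}
Let $V$ be the Virasoro minimal model $\mathcal W_2(2,5)$. Its Hilbert series is $1/(q^2,q^3;q^5)_\infty$, which grows like a constant times $e^{\pi^2/(15\epsilon)}$. The singular vector of degree $4$ shows that $\gr V$ is generated, as a differential algebra, by an element $u$ of degree $2$ with $u^2=0$. So $\gr V$ is a differential quotient of $A_M$ with $M=(2)$. Here
\[
\Lambda(M)=L\Big(\frac{3-\sqrt5}2\Big)=\frac{\pi^2}{15},
\]
and Corollary~\ref{cor:nahm} turns this classical evaluation into the second identity of \eqref{eq:RR}.

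\section{Proof of Theorem \ref{th:main}}\label{sec:main}

Throughout this section $A=P/[E]$ is admissible, $[v]$ is taken inside $A$, and $0<q<1$. We first replace an arbitrary relation by a primitive one, at a bounded cost in degree. We then show that a primitive element generates almost all of $A$.

\begin{lemma}\label{lem:primitive}
Let $v\in A$ be non-zero and homogeneous of order $J$. There is a primitive $\hat v$ of the same weight such that $H_{[v]}(q)\geq q^JH_{[\hat v]}(q)$.
\end{lemma}

\begin{proof}
Suppose that $v$ is not primitive, and let $K$ be its weight. Let $k\geq1$ be minimal with $h_kv\neq0$, and let $p$ be maximal with $v^*:=h_k^pv\neq0$. Then $v^*$ has order $J-kp<J$. By induction on the order, it is enough to prove that
\begin{equation}\label{eq:step}
H_{[v]}(q)\geq q^{kp}H_{[v^*]}(q).
\end{equation}

For $s\in\C$, the automorphism $e^{sh_k}$ of $A$ is the substitution with $\lambda=e^{st^k}$. Put $v_s=e^{sh_k}v$. In \eqref{eq:subst} we have $\phi_k=s$ and $\phi_j=0$ for $j>k$, while $h_jv=0$ for $1\leq j<k$. Thus $e^{sh_k}$ sends $v(t)$ to $e^{sKt^k}v_s(t)$, and so it maps $[v]$ onto $[v_s]$.

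Let $A(K',n)$ be the part of $A$ of weight $K'$ and order at most $n$. It is finite-dimensional and stable under $e^{sh_k}$, so for every $s$
\[
\dim\big([v]\cap A(K',n)\big)=\dim\big([v_s]\cap A(K',n)\big).
\]
The space on the right contains the products $\mu\cdot\partial^jv_s$, where $\mu$ is a monomial of weight $K'-K$ and order at most $n-J-j$. As $s\to\infty$, the element $p!\,s^{-p}v_s$ tends to $v^*$, and the corresponding products $\mu\cdot\partial^jv^*$ span $[v^*]\cap A(K',n-kp)$. The rank of a finite family of vectors cannot increase in a limit. Therefore
\[
\dim\big([v]\cap A(K',n)\big)\geq\dim\big([v^*]\cap A(K',n-kp)\big).
\]
Multiplying by $(1-q)q^{K'+n}$ and summing over $K'$ and $n$ gives \eqref{eq:step}.
\end{proof}

The next proof uses a shuffle product in the style of Feigin and Odesskii \cite{FO}.

\begin{lemma}\label{lem:shuffle}
Let $v\in A$ be primitive, of weight $K\geq1$ and order $J$, and let $A'=A/[v]$. There is an integer $N\geq 1$ such that
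\[
H_{[v]}(q)\geq\frac{q^{K+J}}{1-q}\,H_{A'}(q^{NK},q).
\]
\end{lemma}

\begin{proof}
Choose $N$ larger than $J$ and larger than all orders occurring in $E$. Consider a product $\pi=u_{i_1}(t_1)\cdots u_{i_n}(t_n)$. For $S\subseteq\{1,\dots,n\}$, let $\pi_S$ be the product of the factors indexed by $S$, let $\bar S$ be the complement of $S$, and put
\[
\rho_S=\prod_{a\in S,\ b\in\bar S}(t_a-t_b)^{Nw_{i_a}w_{i_b}}.
\]
For homogeneous functionals $F$ and $G$ on $P$, define
\[
(F*G)(\pi)=\sum_S\rho_S\,F(\pi_S)\,G(\pi_{\bar S}).
\]
This family of polynomials has the required symmetry, so it defines a functional. If $F$ and $G$ have weights $K_1,K_2$ and orders $J_1,J_2$, then $F*G$ has weight $K_1+K_2$ and order $J_1+J_2+NK_1K_2$.

Let $e\in P$ be homogeneous, of positive weight and of order less than $N$. Then $e(x)$ is a linear combination of series obtained from products $u_{j_1}(x_1)\cdots u_{j_p}(x_p)$ by taking fewer than $N$ derivatives and then setting every $x_a$ equal to $x$. In the definition of $F*G$, a subset that separates two of the $x_a$ contributes a factor $(x_a-x_b)^N$, so its term disappears. Hence
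\begin{equation}\label{eq:leibniz}
(F*G)\big(e(x)\pi\big)=\sum_S\rho_S\Big(F\big(e^{\lambda_S}(x)\pi_S\big)\,G(\pi_{\bar S})+F(\pi_S)\,G\big(e^{\mu_S}(x)\pi_{\bar S}\big)\Big),
\end{equation}
where the superscripts denote the substitutions of \eqref{eq:subst} with
\[
\lambda_S(x)=\prod_{b\in\bar S}(x-t_b)^{Nw_{i_b}},\qquad\mu_S(x)=\prod_{a\in S}(t_a-x)^{Nw_{i_a}}.
\]
If $e\in E$, then \eqref{eq:subst} expresses $e^{\lambda_S}(x)$ and $e^{\mu_S}(x)$ as combinations of series $e'(x)$ with $e'\in E$. So if $F$ and $G$ factor through $A$, then $F*G$ does too.

Since $v$ is primitive, we have $h_jv(x)=Kx^jv(x)$. Taking the coefficient of $x^j$ shows that $\partial^jv\neq0$. For each $j\geq0$ we can therefore choose a functional $F_j$ on $A$, of weight $K$ and order $J+j$, with $F_j(v(x))=x^j$.

Let $G$ be a homogeneous functional on $A'$, and apply \eqref{eq:leibniz} with $F=F_j$ and with $e$ a homogeneous lift of $v$. The second terms vanish, because $v$ is primitive and $G$ kills $[v]$. Among the first terms only $S=\emptyset$ contributes, because $F_j$ has the same weight as $v$. We are left with
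\[
(F_j*G)\big(v(x)\pi\big)=x^j\,G(\pi)\prod_{b=1}^n(x-t_b)^{NKw_{i_b}}.
\]
The last product is non-zero and does not depend on $j$ or $G$, and $G(\pi)$ does not involve $x$. So the restrictions of the $F_j*G$ to $[v]$ are linearly independent when $j\geq 0$ and $G$ runs over a homogeneous basis of the graded dual of $A'$. If $G$ has weight $K_2$ and degree $D$, then $F_j*G$ has degree $K+J+j+D+NKK_2$. The lemma follows.
\end{proof}

It remains to check that the specialisation $z=q^{NK}$ costs only a constant factor. Let $B\neq0$ be a bigraded quotient of $A$. Pick an element of a homogeneous basis of $B$ at random, with probability proportional to $q^D$, where $D$ is its degree. Let $W$ be its weight, and let $\E$ denote expectation.

\begin{lemma}\label{lem:mean}
There is a constant $C_1$, depending only on $A$, such that for $q=e^{-\epsilon}$ both $\E\sqrt D$ and $\E W$ are at most $C_1/\epsilon$.
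\end{lemma}

\begin{proof}
We have $1\leq H_B(e^{-\epsilon})\leq H_P(e^{-\epsilon})\leq e^{\ell\pi^2/(6\epsilon)}$. By Jensen's inequality,
\[
e^{\epsilon\,\E D/2}\leq\E\, e^{\epsilon D/2}=\frac{H_B(e^{-\epsilon/2})}{H_B(e^{-\epsilon})}\leq e^{\ell\pi^2/(3\epsilon)}.
\]
Thus $\E D\leq2\ell\pi^2/(3\epsilon^2)$, which bounds $\E\sqrt D$.

Now choose $p$ with $u_{i,0}^p=0$ in $A$ for all $i$, so that $u_i(t)^p=0$. The coefficient of $t^{pj}$ in this relation rewrites $u_{i,j}^p$ in terms of monomials in which the squares of the orders of the factors have a larger sum. In a fixed degree this rewriting terminates. So $A$ is spanned by monomials having at most $\ell p$ factors of each order. If such a monomial has $n\geq \ell p$ factors, its order is at least $(n-\ell p)^2/(2\ell p)$. It follows that $W$ is bounded by a constant times $\sqrt D$ on all of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
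Write $B=A/\mathcal I$ with $\mathcal I\neq0$. Replace $\mathcal I$ by the span of the components of highest weight of its elements of pure degree. This is again an ideal closed under $\partial$, and it has the same Hilbert series. So we may assume that $\mathcal I$ is bigraded.

Take a non-zero homogeneous $v\in\mathcal I$, of weight $K$ and order $J$. We have $K\geq1$ because $B\neq0$. Let $\hat v$ be given by Lemma~\ref{lem:primitive}, and put $A'=A/[\hat v]$. Then
\begin{equation}\label{eq:final}
H_B\leq H_A-H_{[v]}\leq H_A-q^J(H_A-H_{A'})\leq J(1-q)H_A+H_{A'}.
\end{equation}
Jensen's inequality and Lemma~\ref{lem:mean} give
\[
H_{A'}(q^{NK},q)\geq q^{NK\,\E W}H_{A'}(q)\geq e^{-NKC_1}H_{A'}(q).
\]
Since $H_A\geq H_{[\hat v]}$ and $\hat v$ has order at most $J$, Lemma~\ref{lem:shuffle} now yields
\[
H_{A'}(q)\leq e^{NKC_1}q^{-K-J}(1-q)H_A(q).
\]
Together with \eqref{eq:final}, this proves the first assertion for $q\geq1/2$. For $q<1/2$ it is trivial.

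For the second assertion, suppose that $\dim A_n=o(\sqrt n\dim B_n)$ but $B\neq A$. For every $\eta>0$, Lemma~\ref{lem:mean} and the first assertion give, uniformly in $q=e^{-\epsilon}$,
\[
H_A\leq O(1)+\eta\,C_1\epsilon^{-1}H_B\leq O(1)+\eta\,C_1C\,H_A.
\]
Taking $\eta$ small shows that $H_A$ is bounded. This contradicts $1\leq H_B\leq C(1-q)H_A$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:nahm} and \ref{cor:voa}]
For positive definite $M$, the Nahm sum \eqref{eq:nahm} at $q=e^{-\epsilon}$ is asymptotic to a positive constant times $e^{\Lambda(M)/\epsilon}$ \cite{Zagier,VZ}. Under the hypothesis of Corollary~\ref{cor:nahm}, the ratio $H_B/H_{A_M}$ therefore has a positive limit, and Theorem~\ref{th:main} forces $B=A_M$.

For Corollary~\ref{cor:voa}, apply Theorem~\ref{th:main} to $A=JR_V$ and $B=\gr V$, which has the same Hilbert series as $V$. The last statement then follows from \eqref{eq:asymp}.
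\end{proof}

\section{Proof of Theorem \ref{th:partitions}}\label{sec:partitions}

As in \cite{CW,CDU}, we derive a system of $q$-difference equations and then solve it. The second variable, however, is not the largest part of a cylindric partition.

Let $\Phi_{\alpha,\beta}(z)$ be the generating function for the two-coloured partitions that satisfy \eqref{eq:conditions}, $g_1\leq\alpha$ and $f_1+3g_1+g_2\leq\beta$. A part $n$ contributes $zq^n$ in the first colour and $z^2q^n$ in the second. We write $y=zq$ and $\Phi^+(z)=\Phi(zq)$.

Fix $(f_1,g_1,g_2)=(f,g,h)$ and delete these parts. Then subtract $1$ from the remaining parts of the first colour and $2$ from those of the second. The conditions \eqref{eq:conditions} for $n\geq2$ become the same conditions for $n\geq1$. The last two conditions for $n=1$ become the new initial conditions. Therefore
\begin{equation}\label{eq:rec}
\Phi_{\alpha,\beta}=\sum y^{f+2h}(z^2q)^g\,\Phi^+_{\lfloor(d-1-f)/3\rfloor-h,\ d-1-f-2h},
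\end{equation}
where the sum is over $f,g,h\geq0$ with $g\leq\alpha$, $f+3g+h\leq\beta$ and $f+3g+3h<d$.

\subsection*{Modulus 7}
For $d=4$, let $V,X,Y,T$ be $\Phi_{0,0},\Phi_{0,1},\Phi_{0,2},\Phi_{1,3}$. They correspond to the profiles $(4,0,0)$, $(3,1,0)$, $(2,2,0)$ and $(2,1,1)$. Taking successive differences in \eqref{eq:rec}, we get
\begin{equation}\label{eq:sys7}
\begin{aligned}
V&=T^+,&X&=V+yY^++y^2X^+,\\
Y&=X+y^2X^+,&\qquad T&=Y+y^3V^++z^2qT^+.
\end{aligned}
\end{equation}
This system has only one solution in power series in $z$ with constant terms $1$. Indeed, it expresses $(1-q^n)$ times the coefficient of $z^n$ in $T$, and then the other coefficients of $z^n$, through lower coefficients.

For $1\leq i\leq4$ put
\[
J_i(x)=\sum_{n_1\geq n_2\geq n_3\geq0}\frac{x^{n_1+n_2+n_3}q^{n_1^2+n_2^2+n_3^2+n_i+\dots+n_3}}{(q;q)_{n_1-n_2}(q;q)_{n_2-n_3}(q;q)_{n_3}},\qquad
N_{i,l}(z)=\sum_{n\geq0}\frac{z^{2n}q^{n^2+ln}}{(q;q)_n}J_i(zq^n),
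\]
and $J_0=N_{0,l}=0$. Andrews \cite{Andrews} proved that $J_i(x)-J_{i-1}(x)=(xq)^{i-1}J_{5-i}(xq)$. This gives the first of the relations
\begin{equation}\label{eq:N}
N_{i,l}-N_{i-1,l}=y^{i-1}N^+_{5-i,\,l+i-3},\qquad N_{i,l}-N_{i,l+1}=z^2q^{l+1}N_{i,l}^+,
\end{equation}
and the second follows by cancelling $1-q^n$ and shifting $n$.

We claim that $(N_{1,2},N_{2,1},N_{3,1},N_{4,0})$ solves \eqref{eq:sys7}. The equations for $V$ and $Y$ are instances of the first relation. The equation for $T$ follows from $N_{4,0}=N_{4,1}+z^2qN_{4,0}^+$ and $N_{4,1}=N_{3,1}+y^3N_{1,2}^+$. Finally, \eqref{eq:N} gives
\[
N_{2,1}=N_{1,1}+yN_{3,0}^+=N_{1,2}+yN_{3,1}^++y^2\big(N_{1,1}+yN_{3,0}^+\big)^+=N_{1,2}+yN_{3,1}^++y^2N_{2,1}^+.
\]
So these four series are $V,X,Y,T$. Feigin, Foda and Welsh \cite[Section 2.3]{FFW} showed that at $z=1$ they equal $G_{(4,0,0)}$, $G_{(3,1,0)}$, $G_{(2,2,0)}$ and $G_{(2,1,1)}$, in this order. This settles the case $d=4$.

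\subsection*{Modulus 8}
For $d=5$, the profiles $(5,0,0)$, $(4,1,0)$, $(3,2,0)$, $(3,1,1)$, $(2,2,1)$ correspond to $\Phi_{0,0},\Phi_{0,1},\Phi_{0,2},\Phi_{1,3},\Phi_{1,4}$. By \eqref{eq:rec}, these five series form a solution $(V,X,Y,Z,T)$ of
\begin{equation}\label{eq:sys8}
\begin{gathered}
V=T^+,\qquad X=V+yZ^++y^2Y^+,\qquad Y=X+y^2Y^++y^3X^+,\\
Z=Y+y^3X^++z^2qV,\qquad T=Z+y^4V^++z^3q^2Z^+.
\end{gathered}
\end{equation}
As before, the solution with constant terms $1$ is unique. We construct it from the sums
\[
U_e(a,b,c)=\sum_{n\geq k\geq0}\ \sum_{m\geq0}\frac{z^{n+k+m}q^{n^2-nm+m^2+k^2+an+bk+cm}}{(q;q)_{n-k}(q;q)_k}\qbin{n+k+e}{m},
\]
in which the last factor is a Gaussian polynomial. We write $U$ for $U_0$, and note that $U_e(a,b,c)^+=U_e(a+1,b+1,c+1)$. The two $q$-Pascal rules, and the splittings $1=q^{n-k}+(1-q^{n-k})$ and $1=q^k+(1-q^k)$, give
\begin{align}
U_{e+1}(a,b,c)&=U_e(a,b,c+1)+yq^c\,U_e(a-1,b,c+2),\tag{R1}\\
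U_{e+1}(a,b,c)&=U_e(a,b,c)+yq^{c+e}\,U_e(a,b+1,c+1),\tag{R2}\\
U_e(a,b,c)&=U_e(a+1,b-1,c)+yq^a\,U_{e+1}(a+2,b,c-1),\tag{R3}\\
U_e(a,b,c)&=U_e(a,b+1,c)+y^2q^{a+b}\,U_{e+2}(a+2,b+2,c-1).\tag{R4}
\end{align}
From here on, $V,X,Y,Z,T$ denote the series
\[
V=U(1,1,1),\quad X=U(0,1,1),\quad Y=U(0,0,1),\quad Z=U_1(0,1,0)-yV,\quad T=U(0,0,0).
\]
The results of Warnaar \cite[Theorem 1.1 and Section 2.1]{W} for the modulus $8$ state that, at $z=1$, the series $V,X,Y,T$ are $G_{(5,0,0)},G_{(4,1,0)},G_{(3,2,0)},G_{(2,2,1)}$, and that $U_1(0,1,0)$ is $G_{(3,1,1)}+qG_{(5,0,0)}$. So the theorem follows from the next lemma.

\begin{lemma}
These five series satisfy \eqref{eq:sys8}.
\end{lemma}

\begin{proof}
Clearly $V=T^+$. We introduce two auxiliary series,
\[
X'=U_1(1,1,0),\qquad Y'=U(1,0,0)+yU_1(2,1,0),
\]
and establish six relations.

By (R2) and (R3), $U_1(0,1,0)=U(0,1,0)+yV+y^2U_1(2,2,0)$, that is,
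\begin{equation}\label{eq:Z}
Z=U(0,1,0)+y^2U_1(2,2,0).
\end{equation}
By (R4) and (R1), $T=U(0,1,0)+y^2U_1(2,2,0)+y^2zU_1(1,2,1)$. Since $U_1(1,2,1)=Z^++yqV^+$, we obtain
\begin{equation}\label{eq:a}
T=Z+y^4V^++z^3q^2Z^+.
\end{equation}

Applying (R3) and then (R2) to \eqref{eq:Z} gives $Z=U(1,0,0)+yU_2(2,1,-1)$. Hence $Z^+=U(2,1,1)+yqU_2(3,2,0)$. By (R3), (R4) and (R1) we also have
\begin{gather*}
X=U(1,0,1)+yU_1(2,1,0),\\
U(1,0,1)=V+y^2qU_2(3,2,0),\qquad U_1(2,1,0)=U(2,1,1)+yY^+.
\end{gather*}
Therefore
\begin{equation}\label{eq:b}
X=V+yZ^++y^2Y^+.
\end{equation}

By (R1), (R3) and (R2), $U_1(0,1,0)=X+yU(0,0,2)+z^2qV+y^3X^+$. Expanding $U_1(1,0,0)$ by (R1) and by (R2) gives $U(1,0,1)+yU(0,0,2)=U(1,0,0)+yV$. If we add $yU_1(2,1,0)$ to both sides, this becomes $X+yU(0,0,2)=Y'+yV$. Hence
\begin{equation}\label{eq:c}
Z=Y'+y^3X^++z^2qV.
\end{equation}

Applying (R4) to $U(1,0,0)$ and (R3) to $U_1(1,2,0)$ shows that $Y'=U(1,1,0)+yU_1(1,2,0)$. By (R1) and (R2), this equals $X'+y^2U(0,2,2)$. By (R3), $U(0,2,2)=Y^++yX'^+$. Thus
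\begin{equation}\label{eq:d}
Y'=X'+y^2Y^++y^3X'^+.
\end{equation}

By (R4), $Y=X+y^2U_2(2,2,0)$. By (R1) and (R2), $U_2(2,2,0)=X'^++yX^++y^2q^2U(1,3,3)$. The previous paragraph gives $Y'^+=X'^++y^2q^2U(1,3,3)$, so
\begin{equation}\label{eq:e}
Y=X+y^2Y'^++y^3X^+.
\end{equation}

Lastly, (R1) gives $X'=V+yU(0,1,2)$, while (R3) and (R4) give
\[
U(0,1,2)=Y^++yU_1(2,1,1)+y^2qU_2(3,2,1).
\]
We apply (R2) to the last two terms, and use $Y'^+=U(2,1,1)+yqU_1(3,2,1)$. The result is
\begin{equation}\label{eq:f}
X'=V+yY^++y^2Y'^++y^3qV^++y^4q^3X'^{++}.
\end{equation}

Substituting \eqref{eq:c} into \eqref{eq:b} produces \eqref{eq:f} with $(X,Y)$ and $(X',Y')$ interchanged. The same interchange turns \eqref{eq:d} into \eqref{eq:e}. The differences $\xi=X-X'$ and $\eta=Y-Y'$ therefore satisfy
\[
\xi=(y^2-y)\eta^++y^4q^3\xi^{++},\qquad\eta=\xi-y^2\eta^++y^3\xi^+.
\]
If $z^n$ divides both $\xi$ and $\eta$, these equations show that $z^{n+1}$ does too. So $X'=X$ and $Y'=Y$, and \eqref{eq:a}, \eqref{eq:b}, \eqref{eq:c} and \eqref{eq:e} are the remaining equations of \eqref{eq:sys8}.
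\end{proof}

\section{Conclusion}

Theorem~\ref{th:main} changes what is needed for Conjecture~\ref{conj}. One need not find a basis of the arc algebra, nor evaluate a multiple sum. It would be enough to bound $H_{JR_V}$ from above by any Nahm sum with a positive definite matrix $M$ such that
\[
\Lambda(M)=\frac{(r-1)(d-1)}{r+d}\cdot\frac{\pi^2}{6}.
\]
We do not know how to do this in arbitrary rank.

The factor $1-q$ in Theorem~\ref{th:main} is probably far from the truth. It enters \eqref{eq:final} through the shift in degree in Lemma~\ref{lem:primitive}, and we expect an exponential gap.

\begin{conjecture}
If $B\neq A$ in Theorem~\ref{th:main}, then there is $\eta>0$ such that $H_B(e^{-\epsilon})=O\big(e^{-\eta/\epsilon}H_A(e^{-\epsilon})\big)$ as $\epsilon\to0^+$.
\end{conjecture}

This would make classical freeness equivalent to the equality of two growth rates.

Finally, the conditions \eqref{eq:conditions} were suggested by the leading terms of the coefficients of $a(t)^ib(t)^j$ with $i+3j\geq d$, in the way that Gordon's conditions arise from $u(t)^k$. They make sense for every $d$, but they do not appear to give the products when $d\geq7$. We leave open the problem of finding two-coloured difference conditions for all $A_2$ products.

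\end{document}
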